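\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

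\title{Gelfand widths of the total variation ball\\ and the limits of measurement design in compressive imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many linear measurements are needed to recover every $n$-pixel image as accurately as its gradient can be approximated with $s$ terms, when both the measurements and the decoder may be chosen freely? Known results place the answer between $s\log(n/s)$ and $s$ times a higher power of $\log n$. We show that it is $s(\log(n/s))^{3/2}$, up to a power of $\log\log(n/s)$, whenever $s$ is at least a fixed power of $n$. Correspondingly, the $m$th Gelfand width of the planar total variation ball in $\ell^2$ is $m^{-1/2}(\log(n/m))^{3/4}$ to the same precision. The main contribution is the lower bound, which holds for every matrix and is beyond the reach of packing arguments. Its proof uses a random image that is sparse in levels, with each level weighted by the inverse square root of its sparsity. These weights make an arbitrary matrix respond almost as it would to Gaussian noise. We also show that some restriction on the number of measurements is necessary: for very small $m$, a multilevel design improves on this rate by a power of $\log n$.
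\end{abstract}

\paragraph*{Keywords:} Compressed sensing, total variation, Gelfand widths, uniform recovery, sparsity in levels, lower bounds

\paragraph*{Mathematics Subject Classification (2020):} 94A20, 41A46, 94A08, 60G15

\section{Introduction}

Compressed sensing began with the work of Cand\`es, Romberg \& Tao \cite{CRT} and Donoho \cite{Don}. For sparse vectors its information-theoretic limit is well understood. Stable recovery of all approximately $s$-sparse vectors in $\R^n$ takes on the order of $s\log(n/s)$ measurements. No matrix and no decoder can do with fewer, because of the known Gelfand widths of the $\ell^1$-ball \cite{CDD,GG}.

For images, the standard model is sparsity of the gradient and the standard decoder is total variation (TV) minimization. Here the corresponding limit has remained unknown. Needell \& Ward \cite{NW} showed that $O(s\log(n/s))$ measurements give the desired error bound up to a factor $\log(n/s)$. They conjectured that this factor is an artefact, and removed it at the price of extra logarithms in the number of measurements. Later work treated Gaussian \cite{CX}, Fourier \cite{KW,Poon} and Walsh \cite{ADX} measurements; see \cite{KKS} for a survey. The best lower bound we know of that covers all matrices is the one inherited from sparse vectors.

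This gap cannot be closed by studying one random ensemble, since images have multiscale structure that a well-designed matrix can exploit. Adcock, Antun \& Hansen \cite{AAH} analyse such designs for signals with $s_l$ nonzero coefficients in level $l$. Their key device, which they trace to \cite{TG}, is to give level $l$ the weight $\omega_l=s_l^{-1/2}$. All levels then have the same size $\omega_l^2s_l$, and the ratios between the $s_l$ drop out of the recovery guarantee. In this paper weights of the same form appear in the construction of images that no matrix can handle.

\subsection{Main results}

Let $d^m$ be the $m$th Gelfand width in $\ell^2$ of the set of $n$-pixel images with total variation at most one. Fix $\theta>0$. We prove that, for $n^\theta\le m<n$ and $\lambda=\log(en/m)$,
\begin{equation}\label{eq:main}
\frac{c_\theta}{\log^{9/4}(e\lambda)}\cdot\frac{\lambda^{3/4}}{\sqrt m}\ \le\ d^m\ \le\ C\,\frac{\lambda^{3/4}}{\sqrt m}.
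\end{equation}
It follows that the optimal power of the logarithm in the number of measurements is $3/2$ (Corollary \ref{cor:sample}). In particular, gradient-sparse images are strictly harder to recover than sparse vectors, whatever the matrix and the decoder.

The upper bound in \eqref{eq:main} follows by standard arguments from the estimate behind the Leighton--Shor matching theorem \cite{DW,LS,Tal}, and we include it to show sharpness. Our contribution is the lower bound, Theorem \ref{thm:lower}. We do not remove its iterated logarithm, and we do not determine $d^m$ for $m=n^{o(1)}$. Theorem \ref{thm:small} shows that the answer is different in part of that range.

Section \ref{sec:prev} reviews what is known and why it does not suffice. Section \ref{sec:abs} develops three tools that apply to arbitrary matrices, and Section \ref{sec:tv} applies them to total variation. The proofs are in Sections \ref{sec:pf3} and \ref{sec:pf4}.

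\section{Recovery of gradient-sparse images}\label{sec:prev}

\subsection{Notation}

Let $N\ge2$ be a power of two and let $n=N^2$. An image is a real function $x$ on $\{1,\dots,N\}^2$. Its gradient $\nabla x$ lists the differences across the edges of this grid. We set $\|x\|_{\TV}=\|\nabla x\|_1$, and write $\sigma_s(\nabla x)_1$ for the $\ell^1$-error of the best $s$-term approximation of $\nabla x$. We write $\|x\|_{\BV}$ for the total variation on $\Z^2$ of the extension of $x$ by zero. Then
\begin{equation}\label{eq:norms}
\max\{\|x\|_{\TV},\|x\|_2\}\le\|x\|_{\BV}\le4\|x\|_1 .
\end{equation}
For the bound on $\|x\|_2$, note that the square of an entry is at most the variation along its row times the variation along its column.

Logarithms are natural, and $\lesssim$ hides absolute constants. We write $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\preceq$ for the semidefinite order. The Gaussian width of a set $S$ is $w(S)=\E\sup_{z\in S}\ip gz$, where $g$ is a standard Gaussian vector.

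\subsection{Known bounds}

We seek $A\in\R^{m\times n}$ and a decoder $\Delta\colon\R^m\to\R^n$ such that
\begin{equation}\label{eq:io}
\|x-\Delta(Ax)\|_2\le C_0\,\frac{\sigma_s(\nabla x)_1}{\sqrt s}\qquad\text{for all images }x .
\end{equation}

\begin{definition}[Gelfand width]
Let $d(A)$ be the least $\delta$ such that $\|z\|_2\le\delta\|z\|_{\TV}$ for all $z\in\ker A$, with $d(A)=\infty$ if there is none. The $m$th \emph{Gelfand width} of the TV ball is $d^m=\inf\{d(A):A\in\R^{m\times n}\}$.
\end{definition}

Inequality \eqref{eq:io} forces $\Delta(0)=0$, and therefore $d(A)\le C_0/\sqrt s$.

In \cite{NW}, \eqref{eq:io} is proved with $C_0\lesssim\log(n/s)$ for $m\gtrsim s\log(n/s)$, and with $C_0\lesssim1$ under a restricted isometry property of order $s\log^3n$. In \cite{CX} it is shown that $O(s\log^3n)$ Gaussian measurements suffice for exact recovery. Bounds of the latter kind come from the following consequence of Gordon's theorem.

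\begin{theorem}[\cite{Gor}]\label{thm:gordon}
Let $S$ be a compact subset of the sphere of radius $\delta$ in $\R^n$. If $w(S)<\delta\sqrt{m/2}$, then some $m\times n$ matrix has a kernel disjoint from $S$.
\end{theorem}

The estimates of \cite{HR} bound the Gaussian width of the mean-zero TV ball by $O(\log n)$, which leads to $O(s\log^2n)$ measurements. The true order of this width is governed by the next result. It goes back to \cite{LS,Tal}, and we quote it from Ding \& Wirth.

\begin{theorem}[{\cite[Sec.\ 2.4]{DW}}]\label{thm:LS}
Let $g$ be a standard Gaussian vector indexed by $\{1,\dots,K\}^2$, and let $\partial\Omega$ denote the edge boundary in $\Z^2$. Then
\[
\E\max_\Omega\frac{|\sum_{v\in\Omega}g_v|}{|\partial\Omega|}\lesssim\log^{3/4}(2K),
\]
where the maximum is over all nonempty connected $\Omega\subseteq\{1,\dots,K\}^2$.
\end{theorem}

We also recall a theorem of Cohen, DeVore, Petrushev \& Xu, in the discrete form used in \cite{NW}.

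\begin{theorem}[\cite{CDPX}]\label{thm:CDPX}
The $i$th largest bivariate Haar coefficient of a mean-zero image $z$ has magnitude $\lesssim\|z\|_{\TV}/i$.
\end{theorem}

\subsection{Shortcomings}

Lower bounds for Gelfand widths are usually obtained by packing. By Theorem \ref{thm:CDPX}, the mean-zero TV ball lies in a weak $\ell^1$-ball, whose entropy numbers in $\ell^2$ have the same order as those of the $\ell^1$-ball. Packing therefore gives nothing beyond $m\gtrsim s\log(n/s)$.

The exponent $3/4$ comes instead from curves that bend at every scale towards the side on which a white noise is positive \cite{DW,Shor}. This construction relies on independence, which a general matrix does not offer. There are two specific obstacles. First, the matrix may be sparse, so that its response to a sparse input is far from Gaussian. Second, the bent curves end up in a very small part of the image, and the matrix may be designed to behave differently just there. Proposition \ref{prop:levels} removes the first obstacle and Proposition \ref{prop:proj} the second.

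\section{Decision trees with inputs that are sparse in levels}\label{sec:abs}

\subsection{Setup}

Fix an integer $L\ge2$ and put
\[
b=32L,\qquad D=b^L,\qquad t=8L^4,\qquad \Theta=32L^7 .
\]
We call $a\in\{0,\dots,D-1\}$ a \emph{position}. For $0\le j<L$, divide the positions into $b^j$ consecutive intervals of length $\ell_j=b^{L-j}$. A \emph{node} $u$ of depth $|u|=j$ consists of one such interval $I_u$ and a \emph{history} $(\eps_0,\dots,\eps_{j-1})\in\{\pm1\}^j$. Its children are obtained by passing to a subinterval and appending a sign. This defines a tree $\U_0$. We write $v\le u$ if $v=u$ or $v$ is an ancestor of $u$.

A vector $g\in\R^{\U_0}$ and a position $a$ determine a walk from the root. At the node $u$ the walk records $\sign(g_u)$, with $\sign(0)=1$. It then moves to the child that contains $a$ and carries this sign. We denote the recorded signs by $\eps(a;g)\in\{\pm1\}^L$. Let $R_u$ be the event that the signs of $g$ at the ancestors of $u$ agree with the history of $u$, and set
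\[
p_u(g)=2^{|u|}\,\one_{R_u}(g)\,\sign(g_u).
\]

Let $\U$ be the disjoint union of $m$ copies of $\U_0$. Blocks of matrices indexed by $\U$ always refer to these copies. We give $\U$ the probability measure
\[
\mu_u=\frac{(2b)^{-|u|}}{Lm},
\]
and write $M=\mathrm{diag}(\mu)$ and $\|\xi\|_\mu^2=\sum_u\mu_u\xi_u^2$. Each tree has mass $1/m$.

\begin{definition}[Admissible covariance]
A matrix $\Gamma\succeq0$ indexed by $\U$ is \emph{admissible} if its diagonal blocks are $\preceq I$ and $M^{1/2}\Gamma M^{1/2}\preceq I/m$.
\end{definition}

We need to feed non-Gaussian inputs to functions of a Gaussian vector. We do this through multilinear polynomials, in the spirit of the invariance principle \cite{MOO}.

\begin{definition}[Multilinear extension]
For a bounded measurable function $F$ on $\R^{\U}$, let $\bar F(y)=\E F(y+g)$, where $g$ is standard Gaussian. For $r_1,\dots,r_t\in\R^{\U}$ and $\rho\in\R$, define
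\[
F[\rho]=\Big(\prod_{i=1}^t(1+\rho\,\partial_{r_i})\bar F\Big)(0)=\sum_{k=0}^t\rho^kF^{(k)},
\]
where $\partial_r$ is the derivative in the direction $r$. Vector-valued functions are extended coordinatewise.
\end{definition}

The map $F\mapsto F[\rho]$ is linear and fixes constants. The function $\bar p_u(y)$ is the product of $\E\sign(y_u+g_u)$ and of factors equal to one at $y=0$. Hence $p=(p_u)_{u\in\U}$ satisfies
\begin{equation}\label{eq:linear}
p^{(0)}=0,\qquad p^{(1)}=c_0(r_1+\dots+r_t),\qquad c_0=\sqrt{2/\pi}.
\end{equation}

\subsection{Adjusting the covariance to the matrix}

Our first tool replaces a localized vector by a spread-out one with the same measurements. It is a change of density, similar in purpose to that of Lewis \cite{Lew}.

\begin{lemma}\label{lem:pair}
Let $A\in\R^{m\times n}$. Let $G\colon\R^{\U}\to\R^n$ be a linear map that sends the $m$ blocks to vectors supported on $m$ disjoint sets, called tiles. Let $0<\Phi\le\|G\|_*/(2\sqrt m)$. Then there is a symmetric random pair $(f,r)\in\R^n\times\R^{\U}$, taking finitely many values, such that
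\begin{enumerate}[(i)]
\item $Af=AGr$,
\item $f$ is supported on a single tile and $\|f\|_2=\Phi$,
\item $\E rr^T$ is admissible.
\end{enumerate}
\end{lemma}

\subsection{Projections of rank $m$}

The quantity $\E\|p(g)\|_\mu^2$ is exponential in $L$. Our second tool shows that $m$ measurements see only a polynomial amount of it.

\begin{proposition}\label{prop:proj}
Let $r_1,\dots,r_t$ be independent and centred, each with covariance $\Gamma/t$, where $\Gamma$ is admissible. If $P$ is an orthogonal projection on $L^2(\mu)$ of rank at most $m$, then
\[
\E\|Pp^{(k)}\|_\mu^2\le55L^5\qquad\text{for all }k .
\]
\end{proposition}

\subsection{Weighted sums in levels}

\begin{definition}[Weighted sum in levels]\label{def:lev}
For $l=1,\dots,L$, take the local sparsities $s_l=\Theta^{2l}$ and the weights $\omega_l=s_l^{-1/2}$. Given a symmetric random vector $X$ with independent copies $X_{l,j}$, let
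\[
X^{\mathrm{lev}}=\frac1{\sqrt{tL}}\sum_{l=1}^L\omega_l\sum_{j=1}^{s_l}X_{l,j}.
\]
\end{definition}

The covariance of $X^{\mathrm{lev}}$ is that of $X$ divided by $t$, and each level supplies the same share of it. The weights have the same form as those of \cite{AAH}. Entries of $\omega_lX$ that are very small add up like a Gaussian, and entries that are very large are too rare to matter. Only entries of intermediate size are harmful. A given entry of $X$ is intermediate for at most one level, so the harmful entries carry at most a fraction $1/L$ of the variance, whatever the law of $X$. That is just enough for a walk of length $L$.

\begin{proposition}\label{prop:levels}
Let $r$ be symmetric with admissible covariance, and let $r_1,\dots,r_t$ be independent copies of $r^{\mathrm{lev}}$. Fix a tree and a position $a$, and let $O_\eps=\{g:\eps(a;g)=\eps\}$. Then for all $c\colon\{\pm1\}^L\to[0,\infty)$ and all $|\rho|\le\rho_0\coloneqq1/(72\sqrt{\log t})$,
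\[
\sum_\eps c(\eps)\,\E\big|\one_{O_\eps}[\rho]\big|\lesssim\Big(2^{-L}\sum_\eps c(\eps)^2\Big)^{1/2}.
\]
\end{proposition}

\section{Widths and recovery guarantees for total variation}\label{sec:tv}

\subsection{A multiscale curve}

To apply Section \ref{sec:abs} we need an image whose edge is steered by the tree. The following is a variant of the classical curves of \cite{DW,Shor}.

\begin{proposition}\label{prop:tile}
Let $q=\lceil\sqrt L\rceil$ and $K=2qD$. There are a map $H\colon\R^{\U_0}\to\R^{K\times K}$ and a linear map $G_0\colon\R^{\U_0}\to\R^{K\times K}$ with the following properties.
\begin{enumerate}[(i)]
\item $\|H(g)\|_2\le1$ and $H(g)-\E H=G_0p(g)$, where $\E H$ is the standard Gaussian mean.
\item The gradient on $\Z^2$ has the form $\nabla H(g)=\sum_{a=0}^{D-1}E_a(\eps(a;g))$, where $2^{-L}\sum_\eps\|E_a(\eps)\|_1^2\le9/D^2$.
\item $\|G_0e_u\|_{\BV}\le2L(2b)^{-|u|}$ for every node $u$.
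\item $\|G_0\|_*\gtrsim L^{3/4}$.
\end{enumerate}
\end{proposition}

\subsection{Gelfand widths}

We can now state the main theorem.

\begin{theorem}\label{thm:lower}
Let $1\le m<n$ and $\ell=\min\{\log m,\log(n/m)\}$. Every $A\in\R^{m\times n}$ satisfies
\[
d(A)\gtrsim\frac{\ell^{3/4}}{\log^{9/4}(e+\ell)}\cdot\frac1{\sqrt m}.
\]
\end{theorem}

\begin{proposition}\label{prop:upper}
For $1\le m<n$ we have $m^{-1/2}\lesssim d^m\lesssim m^{-1/2}\log^{3/4}(en/m)$.
\end{proposition}

If $m\ge n^\theta$, then $\ell\ge\theta\log(n/m)$. These two results therefore give \eqref{eq:main}.

\subsection{The optimal number of measurements}

\begin{corollary}\label{cor:sample}
Let $\theta>0$, $C_0\ge1$, $n^\theta\le s\le n$ and $\lambda=\log(en/s)$. Let $m^*$ be the least $m$ for which some matrix and some decoder satisfy \eqref{eq:io}. Then
\[
c(\theta,C_0)\,\frac{s\lambda^{3/2}}{\log^{9/2}(e\lambda)}\le m^*\lesssim s\lambda^{3/2}
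\]
with $c(\theta,C_0)>0$. The upper bound is attained with TV minimization as the decoder.
\end{corollary}

\begin{remark}
The lower bound also covers complex measurements, by counting each one twice. It covers deterministic adaptive measurements as well: apply it to the functionals that are selected when the image is zero.
\end{remark}

\subsection{Very few measurements}

Measuring the mean alone gives $d^1\le2$ (Lemma \ref{lem:width}). One might thus expect that $d^m$ is always close to $\min\{1,m^{-1/2}\log^{3/4}(en/m)\}$. A multilevel design shows that it is not.

\begin{theorem}\label{thm:small}
For all $m\ge1$ we have $d^m\lesssim(m^{-1}\log^{4/3}n)^{1/4}$. In particular, $d^m\lesssim\log^{-1/24}n$ for $m=\lceil\log^{3/2}n\rceil$.
\end{theorem}

\section{Proof of results in Section \ref{sec:abs}}\label{sec:pf3}

\subsection{Proof of Lemma \ref{lem:pair}}

Let $\Lambda\succeq0$ be block diagonal with $\tr\Lambda=1$. Put $B=(\Lambda+M)^{-1/2}$, and let $Q$ be the orthogonal projection onto the row space of $AGB$. For $u\in\U$ define
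\[
f_u=m^{-1/2}GBe_u,\qquad r_u=m^{-1/2}BQe_u .
\]
Then $Af_u=AGr_u$, and $f_u$ is supported on one tile because $B$ is block diagonal. Let $\Gamma_\Lambda=\sum_ur_ur_u^T=BQB/m$. Since $B\Lambda B\preceq I$, $BMB\preceq I$ and $Q$ has rank at most $m$,
\[
\tr(\Lambda\Gamma_\Lambda)\le1,\qquad M^{1/2}\Gamma_\Lambda M^{1/2}\preceq I/m .
\]
Moreover $\|G\|_*\le\|GB\|_F\|B^{-1}\|_F=\sqrt2\,\|GB\|_F$, so $\sum_u\|f_u\|_2^2\ge\|G\|_*^2/(2m)$.

We claim that some finite convex combination of the matrices $\Gamma_\Lambda$ has all its diagonal blocks $\prec2I$. Otherwise, in the space of symmetric block diagonal matrices, a nonzero $\Lambda$ separates the block diagonal parts of these combinations from the open convex set $\{X\prec2I\}$. The functional $\tr(\Lambda\,\cdot)$ is bounded above on that set, so $\Lambda\succeq0$, and we may normalize $\tr\Lambda=1$. Separation then gives $\tr(\Lambda\Gamma_\Lambda)\ge2$, a contradiction.

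Take such a combination. Multiply each pair by the square root of half its coefficient, and then scale all pairs down by a common factor. We obtain finitely many pairs $(f_j,r_j)$ such that $\sum_jr_jr_j^T$ is admissible and $\sum_j\|f_j\|_2^2=\Phi^2$. Choose $j$ with probability $\|f_j\|_2^2/\Phi^2$, and let $(f,r)=\pm\Phi(f_j,r_j)/\|f_j\|_2$ with an independent uniform sign. Then $\E rr^T\preceq\sum_jr_jr_j^T$. \qed

\subsection{Gaussian comparison}

For admissible $\Gamma$, let $\tilde\Gamma$ be obtained by replacing the diagonal blocks by $I$. Then $\tilde\Gamma\succeq\Gamma$. Let $\tilde g\sim\mathcal N(0,\tilde\Gamma)$. Its restriction to each tree is standard Gaussian.

\begin{lemma}\label{lem:comp}
Let $r_1,\dots,r_t$ be as in Proposition \ref{prop:proj}. Let $F$ be a sum of bounded real functions, each depending on one tree only. Then the $F^{(k)}$ are orthogonal, and $\sum_k\E(F^{(k)})^2\le\E F(\tilde g)^2$.
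\end{lemma}

\begin{proof}
Let $T_k$ be the tensor of $k$th derivatives of $\bar F$ at $0$. Then $F^{(k)}$ is the sum of $\ip{T_k}{\bigotimes_{i\in S}r_i}$ over the $k$-element sets $S\subseteq\{1,\dots,t\}$. Terms with different $S$ are orthogonal. Hence
\[
\E(F^{(k)})^2=\binom tkt^{-k}\ip{T_k}{\Gamma^{\otimes k}T_k}\le\frac1{k!}\ip{T_k}{\tilde\Gamma^{\otimes k}T_k}.
\]
Expand each summand of $F$ in Hermite polynomials. The covariance formula for Wick products \cite[Ch.\ 3]{Jan} shows that the right-hand sides add up to $\E F(\tilde g)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:proj}}

Apply Lemma \ref{lem:comp} to the coordinates of $Pp$ in an orthonormal basis of $L^2(\mu)$. It then suffices to bound $\E\|Pp(\tilde g)\|_\mu^2=\tr(P\mathcal K)$, where $\mathcal K$ is the integral operator on $L^2(\mu)$ with kernel
\[
\mathcal K(u,u')=\E\,p_u(\tilde g)p_{u'}(\tilde g).
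\]
For $u,u'$ in different trees put
\[
\delta(u,u')^2=\sum_{v\le u}\sum_{v'\le u'}\Gamma_{vv'}^2 .
\]
Call such a pair \emph{far} if $\delta(u,u')\le1/(4L)$, and \emph{near} otherwise. Admissibility gives $\Gamma M\Gamma\preceq\Gamma/m$, so $\sum_{v'}\mu_{v'}\Gamma_{vv'}^2\le1/m$ for every $v$. Since $\sum_{u'\ge v'}\mu_{u'}\le L\mu_{v'}$, we obtain
\begin{equation}\label{eq:delta}
\sum_{u'}\mu_{u'}\,\delta(u,u')^2\le L^2/m\qquad\text{for every }u,
\end{equation}
where $u'$ runs over the other trees. We split $\mathcal K$ into three parts.

\emph{Pairs in the same tree.} If $u\ne u'$ and $|u'|\ge|u|$, then $p_u$ does not involve $\tilde g_{u'}$, so $\mathcal K(u,u')=0$. Also $\mu_u\mathcal K(u,u)=\mu_u2^{|u|}\le1/m$. This part has norm at most $1/m$, and contributes at most $1$ to the trace.

\emph{Far pairs.} Consider a centred Gaussian vector in dimension $k\le2L$ whose covariance lies between $(1-\delta)I$ and $(1+\delta)I$. Compare its density with those of $\mathcal N(0,(1\pm\delta)I)$, which give mass $2^{-k}$ to each orthant $O$. For $\delta\le1/(4L)$ this yields
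\begin{equation}\label{eq:orthant}
\Big(\frac{1-\delta}{1+\delta}\Big)^L\le2^k\,\Pb(O)\le\Big(\frac{1+\delta}{1-\delta}\Big)^L,
\qquad\text{so}\qquad|2^k\,\Pb(O)-1|\le6L\delta .
\end{equation}
For a far pair, $\mathcal K(u,u')$ is the average of four terms $\pm2^k\Pb(O)$, two of each sign. Thus $|\mathcal K(u,u')|\le6L\,\delta(u,u')$. By \eqref{eq:delta}, this part has Hilbert--Schmidt norm at most $6L^2/\sqrt m$. It contributes at most $6L^2$.

\emph{Near pairs.} We have $|\mathcal K(u,u')|\le\mathcal K^+(u,u')\coloneqq2^{|u|+|u'|}\Pb(R_u\cap R_{u'})$. Fix $u$. Every $u'$ near $u$ descends from a first node $v'\le u'$ that is near $u$. Either $v'$ is a root or its parent is far from $u$. The event $R_{v'}$ involves only the strict ancestors of $v'$, so \eqref{eq:orthant} gives $\mathcal K^+(u,v')\le3$.

For each depth $j\ge|v'|$, on the event $R_{v'}$ exactly $b^{j-|v'|}$ of the nodes $u'\ge v'$ of depth $j$ satisfy $R_{u'}$. Off this event none does. Therefore
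\[
\sum_{u'\ge v'}\mu_{u'}\mathcal K^+(u,u')\le L\mu_{v'}\mathcal K^+(u,v')\le3L\mu_{v'} .
\]
By \eqref{eq:delta} and Markov's inequality, the nodes near $u$ have total mass at most $16L^4/m$. So every row sum of this part is at most $48L^5/m$. The kernel is symmetric, and Schur's test gives the same bound for its norm. It contributes at most $48L^5$.

The three contributions add up to at most $55L^5$. \qed

\subsection{Proof of Proposition \ref{prop:levels}}

\emph{Step 1: splitting the entries.} We show that $r_1=\alpha_1+\beta_1+\gamma_1$, where for every node $v$
\begin{equation}\label{eq:split}
|\alpha_{1,v}|\le1/L,\qquad t\,\E\beta_{1,v}^2\le1/L,\qquad t\,\E|\gamma_{1,v}|\le1/L .
\end{equation}
Let $X$ be the $v$th coordinate of $r$, so that $\E X^2\le1$. In Definition \ref{def:lev}, call the term $X_{l,j}$ small if $|X_{l,j}|\le\Theta^{l-1/2}$, large if $|X_{l,j}|>\Theta^{l+1/2}$, and intermediate otherwise. This splits $r_{1,v}$ into three sums $S_{\rm sm}$, $S_{\rm la}$ and $S_{\rm in}$, each with independent symmetric terms.

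The intermediate ranges of different levels are disjoint, and $\omega_l^2s_l=1$. Hence $t\,\E S_{\rm in}^2\le\E X^2/L\le1/L$. Next,
\[
t\,\E|S_{\rm la}|\le\sqrt{t/L}\,\sum_{l=1}^L\omega_ls_l\,\Theta^{-l-1/2}=\sqrt{tL/\Theta}=\frac1{2L}.
\]
Finally, $S_{\rm sm}$ has variance at most $1/t$ and terms bounded by $t^{-1/2}$, so $\E S_{\rm sm}^4\le4/t^2$. It follows that
\[
t\,\E|S_{\rm sm}|\one\{|S_{\rm sm}|>1/L\}\le4L^3/t=\frac1{2L}.
\]
We obtain \eqref{eq:split} with $\alpha_{1,v}=S_{\rm sm}\one\{|S_{\rm sm}|\le1/L\}$ and $\beta_{1,v}=S_{\rm in}$. We split each $r_i$ in the same way.

\emph{Step 2: a good event.} Fix $\eps$. The set $O=O_\eps$ is an orthant in the $L$ coordinates of one path. Until Step 5 we restrict all vectors to these coordinates. For a unit vector $y$ let $\tau^2=t\,\E\ip{\alpha_1}y^2$. By admissibility and \eqref{eq:split},
\[
\tau^2=t\,\E\ip{\alpha_1}y\ip{r_1-\beta_1-\gamma_1}y\le2\tau+1,
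\]
so $\tau^2\le6$. The matrix $\Sigma=\sum_i\alpha_i\alpha_i^T$ thus has mean $\preceq6I$ and independent summands of norm at most $1/L$. By the matrix Chernoff inequality \cite[Thm.\ 1.1]{Tro}, the event $\mathcal G=\{\Sigma\preceq36I\}$ fails with probability at most $L(e/6)^{36L}\le2^{-L}$. Lemma \ref{lem:comp} gives $\E\,\one_O[\rho]^2\le2^{-L}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
\E\big|\one_O[\rho]\big|\one_{\mathcal G^c}\le2^{-L}.
\end{equation}

\emph{Step 3: an almost positive representation.} Fix a sample in $\mathcal G$ and signs $\sigma_1,\dots,\sigma_t$. Put $\kappa=8\sqrt{\log t}$, so that $\kappa^2\rho^2\Sigma\preceq I/2$. Let $\eta_1,\dots,\eta_t$ be independent standard Gaussians. Let $g'$ be the sum of $\kappa\rho\sum_i\eta_i\alpha_i$ and an independent centred Gaussian vector with covariance $I/2-\kappa^2\rho^2\Sigma$. Then $g'\sim\mathcal N(0,I/2)$. Let $g'',g'''\sim\mathcal N(0,I/2)$ be independent of each other and of the rest, and put
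\[
g=g'+g'',\qquad\zeta=g''+\mathrm ig'''.
\]
With $\ip\cdot\cdot$ extended bilinearly, we claim that
\begin{equation}\label{eq:rep}
\Big(\prod_i(1+\rho\sigma_i\partial_{r_i})\bar F\Big)(0)
=\E\Big[F(g)\prod_i\Big(1+\sigma_i\big(\eta_i/\kappa+2\rho\ip{\beta_i+\gamma_i}\zeta\big)\Big)\Big].
\end{equation}
Both sides integrate $F$ against a polynomial times the Gaussian density. It is therefore enough to take $F(g)=\exp(\ip yg-\|y\|_2^2/2)$. The left-hand side is then $\prod_i(1+\rho\sigma_i\ip{r_i}y)$. On the right, the factor $F(g)$ shifts the mean of $\eta_i$ to $\kappa\rho\ip{\alpha_i}y$ and that of $\zeta$ to $y/2$, and leaves all covariances unchanged. The product is multilinear in $\eta$ and a holomorphic polynomial in the circular Gaussian vector $\zeta$. Its expectation is thus its value at the means, which proves \eqref{eq:rep}.

For $x>0$ and complex $z$ we have $|x+z|\le x+\operatorname{Re}z+|z|^2/(2x)$. Together with the triangle inequality, this gives
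\[
\frac12\sum_{\sigma=\pm1}|1+\sigma(y+z+z')|\le1+(|y|-\tfrac12)_++|z|^2+|z'|
\]
for real $y$ and complex $z,z'$. Take $F=\one_O$ in \eqref{eq:rep}. The average over the signs of its absolute value is at most
\begin{equation}\label{eq:abs}
\E\Big[\one_O(g)\exp\Big(\sum_i(|\eta_i|/\kappa-\tfrac12)_+\Big)
\prod_i\big(1+4\rho^2|\ip{\beta_i}\zeta|^2+2|\rho|\,|\ip{\gamma_i}\zeta|\big)\Big].
\end{equation}
The $r_i$ are symmetric, so the random signs do not change the law of $\one_O[\rho]$. The bound \eqref{eq:bad} also remains valid with them.

\emph{Step 4: integrating out $\eta$ and the sample.} Given $g'$, the vector $\eta$ is Gaussian with covariance $\preceq I$ and means $\kappa y_i$, where $y_i=2\rho\ip{\alpha_i}{g'}$. The exponential in \eqref{eq:abs} is convex in $\eta$, so raising the covariance to $I$ can only increase its conditional expectation. This expectation is therefore at most
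\[
\exp\Big(\sum_i(|y_i|-\tfrac14)_+\Big)\Big(\E\,e^{(|\eta_1|/\kappa-1/4)_+}\Big)^t .
\]
By the Cauchy--Schwarz inequality, the last factor is at most $(1+Ce^{-\kappa^2/64})^t=(1+C/t)^t\lesssim1$.

For the first factor, recall that $|\rho|\le1/72$ and $\|\alpha_i\|_2\le L^{-1/2}$. The sum vanishes unless $\|g'\|_2^2>32L$. It is always at most $\sum_iy_i^2\le144\rho^2\|g'\|_2^2\le\|g'\|_2^2/32$. The first factor is thus bounded by
\[
Z_1=1+\exp(\|g'\|_2^2/16-L).
\]

The law of $(g',g'',g''')$ does not depend on the sample. We may therefore integrate over the sample with this triple held fixed, and drop the restriction to $\mathcal G$. The factors of the product in \eqref{eq:abs} are independent. By \eqref{eq:split}, the expectation of the product is at most $Z_2Z_3$, where
\[
Z_2=\exp\Big(4\rho^2\Big\|\sum_v\zeta_v\psi_v\Big\|^2\Big),\qquad
Z_3=\exp\Big(\frac{2|\rho|}L\sum_v|\zeta_v|\Big).
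\]
Here $\psi_v=\sqrt t\,\beta_{1,v}$ is regarded as a fixed element of the Hilbert space of square-integrable functions of the sample, and $\|\psi_v\|^2\le1/L$. Together with \eqref{eq:bad}, we have shown that
\begin{equation}\label{eq:onepath}
\E\big|\one_{O_\eps}[\rho]\big|\lesssim\E\big[\one_{O_\eps}(g)(1+Z_1Z_2Z_3)\big].
\end{equation}

\emph{Step 5: summing over the paths.} Place independent triples $(g'_v,g''_v,g'''_v)$ at all nodes of the tree, and evaluate $Z_1,Z_2,Z_3$ along the walk determined by $g$ and $a$. The vector $\eps(a;g)$ is uniformly distributed. By \eqref{eq:onepath} and H\"older's inequality, it remains to prove that $\E Z_j^6\lesssim1$ for $j=1,2,3$.

Each node of the walk is determined by the earlier triples, and its own triple is independent of them. So the triples met along the walk are i.i.d. This gives $\E(Z_1-1)^6=e^{-6L}(5/8)^{-L/2}\le1$ and, by Jensen's inequality, $\E Z_3^6\lesssim1$.

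For $Z_2$, let $Y$ and $\psi$ be vectors in a real Hilbert space with $\|\psi\|^2\le1/L$, and let $\eta$ be a standard Gaussian. For $0<\lambda<L/2$, a one-dimensional Gaussian integral gives
\[
\E\,e^{\lambda\|Y+\eta\psi\|^2}\le(\lambda'/\lambda)^{1/2}e^{\lambda'\|Y\|^2},\qquad\frac1{\lambda'}=\frac1\lambda-\frac2L .
\]
Apply this $L$ times, starting from the last step of the walk with $\lambda=1/4$. For $Y=\sqrt2\sum_vg''_v\psi_v$ we get $\E e^{\|Y\|^2/4}\le\sqrt2$, and the same holds with $g'''$. Since $24\rho^2\le1/4$, the Cauchy--Schwarz inequality gives $\E Z_2^6\le\sqrt2$. \qed

\section{Proof of results in Section \ref{sec:tv}}\label{sec:pf4}

\subsection{Proof of Proposition \ref{prop:tile}}

Let $T_j(a)=\operatorname{dist}(a,\ell_j\Z)$, and define the height function
\[
\varphi(a)=\sum_{j=0}^{L-1}\eps_j(a;g)\,T_j(a),\qquad0\le a<D,\qquad\varphi(D)=0 .
\]
Then $\varphi(0)=0$ and $|\varphi|<D$. To each position $a$ we assign $q$ adjacent identical columns, with entries
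\[
\frac1{qD}\big(\one\{y\le\varphi(a)\}-\one\{y\le0\}\big),\qquad-D<y\le D .
\]
Padding with zeros gives the $K\times K$ image $H(g)$.

(i) The image has at most $qD^2$ nonzero entries, so $\|H(g)\|_2\le1$. An entry over the position $a$ is a function of $\eps=\eps(a;g)$. For a node $u$ of depth $j$, define the image $F_u$ over the positions $a\in I_u$ by
\[
F_u=\tfrac12\big(\E[H\mid\text{history of }u,\ \eps_j=1]-\E[H\mid\text{history of }u,\ \eps_j=-1]\big),
\]
where $\eps$ is uniformly distributed, and let $F_u=0$ elsewhere. The martingale expansion of each entry in $\eps_0,\dots,\eps_{L-1}$ reads $H(g)-\E H=\sum_u\one_{R_u}\sign(g_u)F_u$. So (i) holds with $G_0e_u=2^{-|u|}F_u$.

(ii) For each $j$, either $a$ and $a+1$ lie in the same interval of depth $j$, or $T_j(a+1)=0$. Hence
\[
\varphi(a+1)-\varphi(a)=\sum_j\eps_j(a;g)\big(T_j(a+1)-T_j(a)\big).
\]
This is a function of $\eps(a;g)$. It is bounded by $L$ and has mean square at most $L$. Let $E_a$ consist of the vertical differences in the columns of $a$ and the horizontal differences between the positions $a$ and $a+1$. Then $\|E_a\|_1\le(2q+|\varphi(a+1)-\varphi(a)|)/(qD)$, which gives (ii).

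(iii) The image $2qDF_u$ is an average of differences of two subgraph indicators over $I_u$. The two graphs have slopes at most $L$, and they agree at the two multiples of $\ell_j$ that delimit $I_u$. Thus $\|F_u\|_{\BV}\le\ell_j(2q+2L)/(2qD)\le2Lb^{-j}$.

(iv) Let $S_j=\sum_{i>j}T_i$, so that $S_j\le\ell_j/b$. Call a position \emph{good} if $T_j(a)\ge2S_j(a)$ for all $j$. Each $j$ excludes at most a fraction $4/b$ of the positions, so at most $D/8$ positions are not good. Since $\sum_aT_j(a)=D\ell_j/4$ and $T_j\le\ell_j/2$,
\begin{equation}\label{eq:good}
\sum_{a\text{ good}}T_j(a)\ge3D\ell_j/16 .
\end{equation}
For a node $u$ with history $(\eps_i)_{i<j}$, put $\varphi_u=\sum_{i<j}\eps_iT_i$. Let $C_u$ be the set of pixels over good positions $a\in I_u$ whose height $y$ satisfies
\[
\varphi_u(a)-T_j(a)+S_j(a)<y\le\varphi_u(a)+T_j(a)-S_j(a).
\]
Every continuation with $\eps_j=1$ has $\varphi(a)\ge y$, and every continuation with $\eps_j=-1$ has $\varphi(a)<y$. So $F_u=1/(2qD)$ on $C_u$. Likewise, in each column the sets of the descendants with $\eps_j=1$ lie above $C_u$, and those with $\eps_j=-1$ lie below it. The sets $C_u$ are therefore pairwise disjoint.

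The normalized indicators of the nonempty $C_u$ are orthonormal, so
\[
\|G_0\|_*\ge\sum_u2^{-|u|}\,\frac{|C_u|^{1/2}}{2qD}.
\]
For $|u|=j$ we have $q\sum_{a\in I_u\text{ good}}T_j(a)\le|C_u|\le q\ell_j^2$, and hence
\[
|C_u|^{1/2}\ge\frac{\sqrt q}{\ell_j}\sum_{a\in I_u\text{ good}}T_j(a).
\]
Each interval of depth $j$ occurs with $2^j$ histories. By \eqref{eq:good}, every depth contributes at least $3/(32\sqrt q)$. Thus $\|G_0\|_*\ge3L/(32\sqrt q)\gtrsim L^{3/4}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The kernel of $A$ contains a nonzero image supported on $m+1$ pixels. By \eqref{eq:norms},
\begin{equation}\label{eq:trivial}
d(A)\ge\frac1{4\sqrt{m+1}} .
\end{equation}
We may thus assume that $\ell$ exceeds a large absolute constant, and that $d(A)<\infty$. Let $L=\lfloor c\ell/\log\ell\rfloor$. The numbers $K$ and $\Theta^L$ are $\exp(O(L\log L))$. For a small absolute constant $c$ we therefore have
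\begin{equation}\label{eq:room}
n\ge4K^2m,\qquad\sqrt m\ge8K\sqrt t\,\Theta^LL^{3/4}.
\end{equation}

By the first inequality, the grid contains $m$ disjoint $K\times K$ tiles. Let $G$ apply $G_0$ to each tree of $\U$ and place the result on the corresponding tile. Then $\|G\|_*\gtrsim mL^{3/4}$. We measure images in the norm
\[
\tn h=\|h\|_{\BV}+\sqrt m\,\|h\|_2 .
\]
By Proposition \ref{prop:tile}(iii) and the Cauchy--Schwarz inequality, the part of $G\xi$ on one tile has $\BV$-norm at most $2L^2\sqrt m\,(\sum_u\mu_u\xi_u^2)^{1/2}$, where the sum is over the corresponding tree. Summing over the tiles and using \eqref{eq:norms}, we get
\begin{equation}\label{eq:crude}
\tn{G\xi}\le4L^2m\,\|\xi\|_\mu .
\end{equation}

\emph{Step 1: an image that is sparse in levels.} Apply Lemma \ref{lem:pair} with $\Phi=c_1\sqrt m\,L^{3/4}$, where $c_1\le1$ is a small absolute constant. Let $(f_i,r_i)$, $i=1,\dots,t$, be independent copies of $(f,r)^{\mathrm{lev}}$, and put $x=c_0\sum_if_i$. By \eqref{eq:linear},
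\begin{equation}\label{eq:same}
Ax=AGp^{(1)} .
\end{equation}
We have $\|f\|_{\BV}\le4K\Phi$. By \eqref{eq:room},
\begin{equation}\label{eq:xBV}
\|x\|_{\BV}\le4K\Phi\sqrt t\,\sum_l\omega_ls_l\le8K\Phi\sqrt t\,\Theta^L\le m .
\end{equation}
The vector $\sum_if_i$ is a sum of independent symmetric vectors of norm at most $\Phi$, and its norm has second moment $\Phi^2$. The fourth moment is therefore at most $4\Phi^4$, and H\"older's inequality gives
\begin{equation}\label{eq:x2}
\E\|x\|_2\ge c_0\Phi/2 .
\end{equation}

\emph{Step 2: images of small variation.} On each tile, $Gp[\rho]=H[\rho]-H[0]$ by Proposition \ref{prop:tile}(i). By Proposition \ref{prop:tile}(ii),
\[
\|H[\rho]\|_{\BV}\le\sum_a\sum_\eps\|E_a(\eps)\|_1\,\big|\one_{\{\eps(a;\cdot)=\eps\}}[\rho]\big| .
\]
For $|\rho|\le\rho_0$, Proposition \ref{prop:levels} shows that the right-hand side has expectation $\lesssim1$. Lemma \ref{lem:comp}, applied to each pixel, gives $\E\|H[\rho]-H[0]\|_2^2\le1$. Summing over the $m$ tiles, we find
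\begin{equation}\label{eq:cheap}
\E\,\tn{Gp[\rho]}\lesssim m\qquad\text{for }|\rho|\le\rho_0 .
\end{equation}

\emph{Step 3: matching the measurements.} We isolate the linear term by the device used in Pisier's estimate for the Rademacher projection; see \cite[Ch.\ 2]{Pis}. Let $k_0=\lceil2\log L\rceil$. By Bernstein's inequality, every polynomial $Q$ of degree at most $k_0$ satisfies $|Q'(0)|\le(k_0/\rho_0)\max_{|\rho|\le\rho_0}|Q(\rho)|$. By the Hahn--Banach theorem, there is a signed measure $\nu$ on $[-\rho_0,\rho_0]$, with $|\nu|([-\rho_0,\rho_0])\le k_0/\rho_0$, whose moments $\nu_k$ satisfy $\nu_1=1$ and $\nu_k=0$ for all other $k\le k_0$. Clearly $|\nu_k|\le k_0\rho_0^{k-1}$ for all $k$.

Let $P$ be the orthogonal projection in $L^2(\mu)$ onto the orthogonal complement of $\ker(AG)$. Its rank is at most $m$. Define
\[
h=\int Gp[\rho]\,\mathrm d\nu(\rho)-\sum_{k>k_0}\nu_k\,GPp^{(k)}
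=Gp^{(1)}+\sum_{k>k_0}\nu_k\,G(I-P)p^{(k)} .
\]
The second expression and \eqref{eq:same} show that $Ah=Ax$. In the first expression we use \eqref{eq:cheap} for the integral, and \eqref{eq:crude} with Proposition \ref{prop:proj} for the sum. Since $\rho_0^{k_0}\le L^{-8}$,
\begin{equation}\label{eq:h}
\E\,\tn h\lesssim\frac{k_0}{\rho_0}\,m+k_0\rho_0^{k_0}L^{9/2}m\lesssim m\log^{3/2}L .
\end{equation}

\emph{Step 4: conclusion.} The random image $z=x-h$ lies in $\ker A$. By \eqref{eq:xBV} and \eqref{eq:h}, $\E\|z\|_{\TV}\lesssim m\log^{3/2}L$. By \eqref{eq:x2} and \eqref{eq:h}, and because $L$ is large,
\[
\E\|z\|_2\ge\tfrac12c_0c_1\sqrt m\,L^{3/4}-C\sqrt m\log^{3/2}L\gtrsim\sqrt m\,L^{3/4}.
\]
Since $\E\|z\|_2\le d(A)\,\E\|z\|_{\TV}$, we conclude that
\[
d(A)\gtrsim\frac{L^{3/4}}{\sqrt m\,\log^{3/2}L}\gtrsim\frac{\ell^{3/4}}{\sqrt m\,\log^{9/4}\ell}.
\]
This proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

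\begin{lemma}\label{lem:width}
Let $B_K$ be the set of mean-zero $K\times K$ images with $\|y\|_{\TV}\le1$. Then $\|y\|_2\le2$ on $B_K$, and $w(B_K)\lesssim\log^{3/4}(2K)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a set of at most $K^2/2$ pixels. Suppose that it meets $k_1$ rows and $k_2$ columns, and let $\tau=\|\one_\Omega\|_{\TV}$. If $\Omega$ contains no full row or column, then $k_1+k_2\le\tau$. If it contains a full row, then at least $K/2$ columns meet both $\Omega$ and its complement, so $\tau\ge K/2$. A full column is treated in the same way. In all cases $k_1+k_2\le4\tau$. Hence $\|\one_\Omega\|_2\le2\tau$ and $|\partial\Omega|\le9\tau$.

Let $y\in B_K$ have median $y_0$. Write $y-y_0$ as a signed integral of indicators of level sets, each with at most $K^2/2$ pixels. The coarea formula gives $\|y\|_2\le\|y-y_0\|_2\le2$, and hence $K|y_0|\le2$. It also gives
\[
\ip gy\le9\max_\Omega\frac{|\sum_{v\in\Omega}g_v|}{|\partial\Omega|}+\frac2K\Big|\sum_vg_v\Big| .
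\]
The maximum is attained at a connected set, so Theorem \ref{thm:LS} applies.
\end{proof}

The lower bound in Proposition \ref{prop:upper} is \eqref{eq:trivial}. For the upper bound we may assume that $m$ is large, since $d^1\le2$. Let $V$ be a power of four with $m/400<V\le m/100$. Cut the grid into $V$ tiles of side $K=N/\sqrt V$, and use $V$ rows to measure their means. Let $S$ be the set of images with mean zero on each tile, $\|z\|_{\TV}\le1$ and $\|z\|_2=\delta$.

Put $w=w(B_K)$. On each tile, the set $\{g:\sup_{y\in B_K}\ip gy\le2w\}$ has Gaussian measure at least $1/2$. By Gaussian concentration, the mean squared distance of $g$ from this set is at most $2$. Hence $w(S)\le2w+\delta\sqrt{2V}$. For $\delta=Cw/\sqrt m$ this is less than $\delta\sqrt{(m-V)/2}$. Theorem \ref{thm:gordon} supplies $m-V$ further rows whose kernel avoids $S$. By homogeneity, the resulting matrix has $d(A)\le\delta$. \qed

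\subsection{Proof of Corollary \ref{cor:sample}}

By Proposition \ref{prop:upper}, some $A$ with $O(s\lambda^{3/2})$ rows has $d(A)\le1/(12\sqrt s)$; if this number of rows reaches $n$, we take $A=I$. Let $\hat x$ minimize $\|\cdot\|_{\TV}$ subject to $A\hat x=Ax$, and put $z=\hat x-x$. Let $S$ index the $s$ largest entries of $\nabla x$. Minimality gives $\|z\|_{\TV}\le2\|(\nabla z)_S\|_1+2\sigma_s(\nabla x)_1$. Also $\|(\nabla z)_S\|_1\le\sqrt{8s}\,\|z\|_2\le\|z\|_{\TV}/4$. Thus $\|z\|_{\TV}\le4\sigma_s(\nabla x)_1$, and \eqref{eq:io} holds with $C_0=1$.

Conversely, $d^m\le C_0/\sqrt s$ for every $m\ge m^*$, and $m^*\ge1$. If $\lambda$ is bounded in terms of $\theta$ and $C_0$, the claim follows from \eqref{eq:trivial}. Otherwise let $m=\lceil cs\lambda^{3/2}/\log^{9/2}(e\lambda)\rceil$. For fixed $c\le1$ and large $\lambda$ we have $s\le m\le s\lambda^2<n$ and $\log(en/m)\in[\lambda/2,\lambda]$. If $c=c(\theta,C_0)$ is small enough, \eqref{eq:main} gives $d^m>C_0/\sqrt s$. Hence $m^*>m$. \qed

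\subsection{Proof of Theorem \ref{thm:small}}

Let $N=2^J$. Since $d^1\le2$, we may assume that $m\ge CJ^{4/3}$. Let $\Pi_j$ be the operator that averages over the dyadic squares of side $N/2^j$. For two adjacent squares, the difference of their averages times their side is at most the variation of $z$, in that direction, within their union. Summing over all adjacent pairs gives $\|\Pi_jz\|_{\TV}\le2\|z\|_{\TV}$.

Group the $J$ Haar scales into at most $2J^{1/3}$ levels, each with at most $k=\lceil J^{2/3}\rceil$ consecutive scales. Let $Q=\Pi_{j'}-\Pi_j$ be the projection onto one level. On each square of side $N/2^j$, the image $Qz$ has mean zero and is constant on a $2^{j'-j}\times2^{j'-j}$ array of smaller squares. Multiplying its values by $N/2^{j'}$ identifies it with an image of that size, with the same $\ell^2$-norm and the same total variation.

These total variations add up to at most $2\|z\|_{\TV}$. By Lemma \ref{lem:width}, the Gaussian supremum associated with each square is $2$-Lipschitz and has mean $\lesssim k^{3/4}$. Taking the maximum over at most $n$ squares, we find
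\[
w\big(\{Qz:\|z\|_{\TV}\le1\}\big)\lesssim k^{3/4}+\sqrt J\lesssim\sqrt J .
\]

Use one row for the mean, and divide the others equally between the levels. By Theorem \ref{thm:gordon}, they can be chosen so that every kernel element with $\|z\|_{\TV}\le1$ satisfies $\|Qz\|_2\le\delta$ in each level, where $\delta=C(J^{4/3}/m)^{1/2}$. All Haar coefficients of $z$ are then at most $\delta$ in magnitude. By Theorem \ref{thm:CDPX},
\[
\|z\|_2^2\le\sum_i\min\{\delta,C/i\}^2\lesssim\delta,
\]
which is the claim. \qed

\end{document}
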